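\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=$(\alph*)$,leftmargin=*}
\usepackage[margin=1.3in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\h}{{\sf H}}
\newcommand{\V}{{\sf V}}
\newcommand{\G}{{\sf G}}
\newcommand{\s}{{\sf S}}
\newcommand{\Ab}{{\sf Ab}}
\newcommand{\DRH}{{\sf DRH}}
\newcommand{\var}{\mathfrak V}
\newcommand{\ApA}{\mathfrak A_p\mathfrak A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\UT}{\mathrm{UT}_3}
\newcommand{\pseudo}[2]{\overline{\Omega}_{#1}{\sf #2}}

\begin{document}
\title{The completely $\kappa$-reducible pseudovarieties of groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa$ be the implicit signature formed by multiplication and the $(\omega-1)$-power. It is shown that a pseudovariety of groups $\h$ is completely $\kappa$-reducible if and only if it is defined by group laws and satisfies a law $[x^n,y^n]=1$ with $n\ge1$. This determines all completely $\kappa$-reducible pseudovarieties of the form $\DRH$. The condition is also necessary for the groups in any completely $\kappa$-reducible pseudovariety of semigroups. When the derived length is bounded, it already characterizes $\kappa$-reducibility for graph equations, and even for the equation $x=y$. As a by-product, pointlike pairs are undecidable for the pseudovariety of metabelian groups.
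\end{abstract}
\maketitle

\section{Introduction}

Eilenberg's correspondence \cite{Eil} turns many questions on rational languages into the membership problem for a pseudovariety of finite semigroups. The pseudovarieties met in practice are often assembled from simpler ones by joins, semidirect products and Mal'cev products, and decidability may be lost along the way \cite{ABR,Rho}. One therefore asks more of the building blocks: that it be possible to solve systems of equations with rational constraints modulo each of them. Following Ash's work on inevitable graphs \cite{Ash}, this idea led to hyperdecidability \cite{hyper}, tameness \cite{AS} and complete tameness \cite{unified}. At the heart of the last two notions is \emph{reducibility}, which asks that a system having a profinite solution also have one given by terms in a prescribed signature. The standard choice is the signature $\kappa$, formed by multiplication and the $(\omega-1)$-power.

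Almeida, Costa and Zeitoun \cite{ACZ} proved that the pseudovariety of $\mathcal R$-trivial semigroups is completely $\kappa$-reducible. Almeida and Borlido \cite{AB} extended this to the pseudovariety $\DRH$ of semigroups whose regular $\mathcal R$-classes are groups in $\h$, showing that it is completely $\kappa$-reducible exactly when $\h$ is. This moves the problem to groups, where only scattered cases were understood. Locally finite pseudovarieties trivially have the property. So does the pseudovariety $\Ab$ of abelian groups \cite{AD}, which is recorded in \cite{AB} as the only other known example. The pseudovariety $\G$ of all finite groups is $\kappa$-reducible for graph equations \cite{Ash,AS}, but Coulbois and Khelif \cite{CK} showed that it is not completely $\kappa$-reducible. The pseudovariety $\G_p$ of $p$-groups and the proper non-locally finite subpseudovarieties of $\Ab$ fail as well \cite{Bau,DMS}, and the tameness results for them use larger signatures \cite{dyn,Ali}.

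In this paper we settle the problem for all pseudovarieties of groups. We prove that $\h$, and hence $\DRH$, is completely $\kappa$-reducible if and only if $\h$ is defined by group laws and satisfies a law $[x^n,y^n]=1$ (Theorem~\ref{main}). In group-theoretic terms, the finitely generated free groups of a variety generated by finite groups satisfy the local-global principle for equations if and only if they are virtually abelian. Sufficiency is the easier half and extends the linear algebra of \cite{AD}; see \cite{ACT} for related preservation results. For necessity we exhibit one system of five equations that is solvable in every finite group, but neither in the integral Heisenberg group nor in suitable metabelian groups. A theorem of Burns and Medvedev \cite{BM} shows that these obstructions are the only ones needed. The same system restricts the groups in any completely $\kappa$-reducible pseudovariety of semigroups.

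We also consider the weaker property of $\kappa$-reducibility for graph equations. We show that it leads to the same list for pseudovarieties of bounded derived length, and more generally for their extensions by groups of bounded exponent (Theorem~\ref{solvable}). In that range the single equation $x=y$ already forces complete $\kappa$-reducibility. The argument concerns products of subgroups in the profinite topology. Earlier results on particular groups are due to Lennox and Wilson \cite{LW} in the polycyclic case, Coulbois \cite{Cou} for free metabelian groups, and Agalakov \cite{Aga} for free solvable groups. We do not obtain the classification for graph equations in full generality.

Section~\ref{s:def} fixes the terminology, and Section~\ref{s:free} collects what we need on relatively free groups. The positive result is proved in Section~\ref{s:pos} and the obstructing system is presented in Section~\ref{s:sys}. Section~\ref{s:prod} deals with products of subgroups. The main theorems and their consequences are assembled in Section~\ref{s:main}.

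\section{Definitions and notation}\label{s:def}

Background on pseudovarieties may be found in \cite{book,unified}, and on varieties of groups in \cite{Neu}. Alphabets are finite and nonempty. The letter $\V$ stands for a pseudovariety of semigroups, $\h$ for a pseudovariety of groups, and $\s$ for the pseudovariety of all finite semigroups. The free pro-$\V$ semigroup on $A$ is $\pseudo AV$. A \emph{$\kappa$-word} is an element of $\pseudo AS$ obtained from letters by multiplications and $(\omega-1)$-powers.

A \emph{system of $\kappa$-equations} over $A$ is a finite set of formal equalities between $\kappa$-words in variables and parameters. Each parameter is evaluated to a $\kappa$-word over $A$, and each variable $x$ is given a rational language $L_x\subseteq A^+$, its \emph{constraint}. A \emph{solution modulo} $\V$ assigns to each variable $x$ an element of the closure $\overline{L_x}\subseteq\pseudo AS$, in such a way that the equalities become pseudoidentities valid in $\V$. The closures of rational languages are exactly the clopen subsets of $\pseudo AS$, so nothing changes if constraints are specified in a finite semigroup, as in \cite{AB}.

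We say that $\V$ is \emph{$\kappa$-reducible for} a class of systems if every system in the class that has a solution modulo $\V$ has one in $\kappa$-words. For the class of all systems, this is \emph{complete $\kappa$-reducibility}. Plain \emph{$\kappa$-reducibility} refers to the systems attached to finite directed graphs, with one variable for each vertex and edge, and the equation $vx=v'$ for each edge $x$ from $v$ to $v'$. The graph with two parallel edges shows that a $\kappa$-reducible pseudovariety of groups is $\kappa$-reducible for the equation $x=y$.

In groups, we write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. The free group on $A$ is $F_A$, and $F_A\var$ is the free group on $A$ in a variety $\var$. We let $\var_\h$ be the variety generated by $\h$. The group $F_A\var_\h$ is residually finite. Reading $(\omega-1)$-powers as inverses maps the $\kappa$-words onto $F_A$, and two $\kappa$-words are equal modulo $\h$ precisely when they have the same image in $F_A\var_\h$. We call $\h$ \emph{equational} if it is defined by group laws, that is, if it contains every finite member of $\var_\h$. In that case $\pseudo AH$ is the profinite completion of $F_A\var_\h$.

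\begin{lemma}\label{equational}
If $\V$ is $\kappa$-reducible for the equation $x=y$, then $\V\cap\G$ is equational.
\end{lemma}
\begin{proof}
By \cite[Proposition 10.2]{unified}, $\V$ is defined by equalities between $\kappa$-words. In finite groups, these are group laws.
\end{proof}

Abstract groups carry the profinite topology. A \emph{subgroup product} is a subset $K_1\cdots K_r$ in which each $K_i$ is a finitely generated subgroup. A group is \emph{product separable} if all its subgroup products are closed. This property passes to subgroups and implies residual finiteness. Free groups have it, by the theorem of Ribes and Zalesski\u\i\ \cite{RZ}. We also use the fact that a subset of a quotient group is closed if and only if its preimage is closed.

\section{Structural aspects of relatively free groups}\label{s:free}

For a prime $p$, let $\ApA$ be the variety of groups whose derived subgroup is abelian of exponent dividing $p$. Its laws are the elements of $F''(F')^p$, where $F$ is free of countable rank. The following deep result extends a theorem of Groves \cite{Gro} on solvable groups.

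\begin{theorem}[Burns and Medvedev \cite{BM}]\label{BM}
Let $w$ be a group word which, for every prime $p$, is not a law of $\ApA$. Then every residually finite group satisfying $w=1$ has a nilpotent normal subgroup with quotient of finite exponent.
\end{theorem}

\begin{lemma}\label{RBP}
Let $G$ be a finitely generated residually finite group, and let $N$ be a normal subgroup, nilpotent of class at most $c$, such that $G/N$ has finite exponent. Then $G$ is virtually nilpotent of class at most $c$.
\end{lemma}
\begin{proof}
The closure $\overline N$ is also nilpotent of class at most $c$. The group $G/\overline N$ is finitely generated, residually finite and of finite exponent. It is finite by Zelmanov's solution of the restricted Burnside problem \cite{Zel}.
\end{proof}

Call a group word $u$ \emph{restrictive} if every finitely generated residually finite group satisfying $u=1$ is virtually nilpotent.

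\begin{cor}\label{restrictive}
A variety $\var$ that contains none of the varieties $\ApA$ has a restrictive law.
\end{cor}
\begin{proof}
For each prime $p$, choose a law $w_p$ of $\var$ outside $F''(F')^p$. Since $w_2\notin F''$ and $F'/F''$ is free abelian, there are only finitely many primes $p$ such that $w_2\in F''(F')^p$. Multiply $w_2$ by the words $w_p$ for these primes, written in pairwise disjoint sets of variables. The product is a law of $\var$ that implies each of its factors, so it is a law of no $\ApA$. Theorem~\ref{BM} and Lemma~\ref{RBP} show that it is restrictive.
\end{proof}

The Heisenberg group $\UT(\Z)$ of upper unitriangular $3\times3$ integer matrices is the free nilpotent group of class two on two generators.

\begin{prop}\label{three}
Let $\var$ be a variety such that $G=F_{\{a,b\}}\var$ is residually finite. Then at least one of the following holds:
\begin{enumerate}
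\item $\var$ satisfies $[x^n,y^n]=1$ for some $n\ge1$;
\item $\var$ contains $\ApA$ for some prime $p$;
\item $G$ has a subgroup isomorphic to $\UT(\Z)$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $(b)$ fails. By Corollary~\ref{restrictive}, $G$ is virtually nilpotent, so it has a torsion-free nilpotent normal subgroup $N$ of some finite index $n$. If $N$ is abelian, then $[a^n,b^n]=1$ and $(a)$ holds. Otherwise, choose a noncentral element $g$ of the second center of $N$, and $h\in N$ with $[g,h]\ne1$. Then $[g,h]$ is central in $N$ and has infinite order. The natural homomorphism $\UT(\Z)\to\langle g,h\rangle$ is thus injective on the center. It is injective because every nontrivial normal subgroup of a nilpotent group meets the center nontrivially.
\end{proof}

\section{Equations in virtually abelian groups}\label{s:pos}

Throughout this section, $\h$ is equational and satisfies $[x^n,y^n]=1$, and $G=F_A\var_\h$. The $n$-th powers generate an abelian normal subgroup of $G$. By Lemma~\ref{RBP}, $G$ has a free abelian normal subgroup $M$ of finite index and finite rank. Let $\pi$ be the projection of $\pseudo AS$ onto the profinite completion $\widehat G=\pseudo AH$.

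Say that a subset of $G$ is \emph{affine} if it is a finite union of cosets $gN$ with $N$ a subgroup of $M$. Every subgroup $K$ is affine, as $K\cap M$ has finite index in $K$. Finite unions of affine sets are affine, and so are products, because $gN\cdot hN'=gh(N^hN')$. The next lemma uses the procedure of Pin and Reutenauer \cite{PR}.

\begin{lemma}\label{affine}
For every rational language $L\subseteq A^+$, there is an affine set $C\supseteq\pi(L)$ each of whose elements is the image of a $\kappa$-word in $\overline L$.
\end{lemma}
\begin{proof}
We use induction on a rational expression for $L$. For a finite language, take $C=\pi(L)$. For a union or a product of two languages, take the union or the product of the corresponding sets. If $L=K^+$ with $K$ nonempty, take the subgroup generated by $\pi(K)$. Each of its elements is the image of a nonempty product of factors $u$ and $u^{\omega-1}$ with $u\in K$, and such products are $\kappa$-words in $\overline{K^+}$.
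\end{proof}

\begin{prop}\label{positive}
An equational pseudovariety of groups that satisfies a law $[x^n,y^n]=1$ is completely $\kappa$-reducible.
\end{prop}
\begin{proof}
Let $\delta$ be a solution modulo $\h$ of a system with constraints $L_x$, and let $C_x$ be given by Lemma~\ref{affine}. Since $\pi(\delta(x))$ lies in the closure of $C_x$ in $\widehat G$, it lies in $g_x\overline{N_x}$ for one of the cosets $g_xN_x$ that make up $C_x$. We have $\overline M=M\otimes\widehat\Z$, and $\overline{N_x}$ is the $\widehat\Z$-span of a basis of $N_x$.

Each equation says that a certain group word $w$ in the variables, with constants in $G$, equals $1$. Substitute $g_xm_x$ for $x$, with $m_x\in\overline{N_x}$, and move the factors $m_x^{\pm1}$ to the right. The value of $w$ becomes $g\cdot\ell$, where $g\in G$ is its value at $(g_x)_x$, and $\ell$ is a product of conjugates of the $m_x^{\pm1}$ by fixed elements of $G$. As $\delta$ is a solution, $g$ belongs to $G\cap\overline M=M$. Hence, in terms of the coordinates of the $m_x$, the equations form a finite linear system with integer coefficients. This system has a solution over $\widehat\Z$, and so it has one over $\Z$, by the Smith normal form.

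We thus get a solution in $G$ in which each $x$ takes a value in $g_xN_x\subseteq C_x$. These values lift to $\kappa$-words in $\overline{L_x}$, which form a solution modulo $\h$.
\end{proof}

\section{A system that is solvable in every finite group}\label{s:sys}

The equation of Coulbois and Khelif \cite{CK} is solvable in all finite quotients of a free group but not in the free group itself. We need a system that remains unsolvable in very small quotients of the free group. Given elements $a,b$ of a group, consider the following equations in the unknowns $s,x,y,z,g,h$:
\begin{equation}\label{system}
sa=as,\qquad x=a^2s^5,\qquad yb=by,\qquad z=y^g\,a^h,\qquad z\,(bx)=(bx)\,z.
\end{equation}
They are designed to say that an exponent congruent to $2$ modulo $5$ is invertible, which is possible in $\widehat\Z$ but not in $\Z$.

The first lemma is a classical application of Galois conjugation to characters. Honda \cite{Hon} used the same argument for powers of commutators.

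\begin{lemma}\label{galois}
Let $E$ be a finite group, $u,v\in E$, and $m$ an integer coprime to $|E|$. Then $(uv)^m=(u^m)^g(v^m)^h$ for some $g,h\in E$.
\end{lemma}
\begin{proof}
By Frobenius' formula, the number of pairs $(g,h)$ such that $u^gv^h=w$ is
\[
N(u,v,w)=|E|\sum_{\chi}\frac{\chi(u)\chi(v)\chi(w^{-1})}{\chi(1)},
\]
where $\chi$ runs over the irreducible complex characters of $E$. The automorphism of the $|E|$-th cyclotomic field that raises the $|E|$-th roots of unity to the power $m$ fixes this integer, and sends $\chi(t)$ to $\chi(t^m)$ for every $t\in E$. Therefore $N(u^m,v^m,(uv)^m)=N(u,v,uv)>0$.
\end{proof}

\begin{lemma}\label{local}
The system \eqref{system} has a solution in every profinite group, for every choice of $a$ and $b$.
\end{lemma}
\begin{proof}
By compactness, it suffices to treat a finite group $E$. By the Chinese remainder theorem, there is an integer $n=2+5k$ coprime to $|E|$. Choose $m$ with $mn\equiv1\pmod{|E|}$, and put
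\[
s=a^k,\qquad x=a^n,\qquad y=b^m,\qquad z=(bx)^m.
\]
All equations but the fourth clearly hold. Lemma~\ref{galois} provides $g$ and $h$ such that $z=(b^m)^g(x^m)^h=y^ga^h$.
\end{proof}

\begin{lemma}\label{global}
Let $\var$ be a variety that contains $\UT(\Z)$ or some $\ApA$. Then $\var$ contains a group $L=\langle a,b\rangle$ in which \eqref{system} has no solution.
\end{lemma}
\begin{proof}
We first find $L=\langle a,b\rangle$ in $\var$ and a homomorphism $\alpha:L\to\Z^2$, with $\alpha(a)=(1,0)$ and $\alpha(b)=(0,1)$, that sends commuting elements to linearly dependent vectors.

For $L=\UT(\Z)$ with its standard generators, the abelianization map will do. Indeed, $[u,v]=[a,b]^{\det(\alpha(u),\alpha(v))}$, and $[a,b]$ has infinite order.

For $\ApA$ we use the Magnus representation. Let $T$ be the free abelian group on $t_1,t_2$, written multiplicatively and identified with $\Z^2$, and let $R=\Fp[T]$. In the group $R^2\rtimes T\in\ApA$, with product $(f,t)(f',t')=(f+tf',tt')$, let $L$ be generated by $a=((1,0),t_1)$ and $b=((0,1),t_2)$. Let $\alpha$ be the projection to $T$, and put
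\[
\partial(f_1,f_2)=(t_1-1)f_1+(t_2-1)f_2.
\]
The pairs $(f,t)$ with $\partial f=t-1$ form a subgroup, which contains $L$. Suppose that $(f,t),(f',t')\in L$ commute and that $t,t'$ are independent. Then $(t-1)f'=(t'-1)f$. The ring $R/(t-1,t'-1)$ is finite, being the group algebra of a finite group. As $R$ is a factorial ring in which no proper principal ideal has finite index, $t-1$ and $t'-1$ are coprime. Hence $f=(t-1)f''$ for some $f''\in R^2$, and $\partial f''=1$. Setting $t_1=t_2=1$ gives a contradiction.

Now suppose that \eqref{system} has a solution in $L$. The first three equations give $\alpha(x)=(n,0)$ and $\alpha(y)=(0,m)$ for some integers $n,m$ with $n\equiv2\pmod5$. The fourth gives $\alpha(z)=(1,m)$. By the last one, $(1,m)$ and $\alpha(bx)=(n,1)$ are dependent. Thus $mn=1$, which is incompatible with $n\equiv2\pmod5$.
\end{proof}

\begin{prop}\label{obstruction}
Let $\var$ be a variety such that $F_{\{a,b\}}\var$ is residually finite. If \eqref{system} has a solution in this group, then $\var$ satisfies $[x^n,y^n]=1$ for some $n\ge1$.
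\end{prop}
\begin{proof}
The solution projects to every group $\langle a,b\rangle$ in $\var$. Lemma~\ref{global} then excludes cases $(b)$ and $(c)$ of Proposition~\ref{three}.
\end{proof}

\section{Products of subgroups}\label{s:prod}

This section prepares the results on the equation $x=y$. It is not needed for the classification of the completely $\kappa$-reducible pseudovarieties.

\subsection{From the equation $x=y$ to subgroup products}

The connection between rational constraints and subgroup products is well known for $\G$ \cite{PR,RZ}. We need it for every $\h$, and for subgroups that need not be generated by positive words.

\begin{lemma}\label{translate}
Given $w\in F_A$ and finite generating sets of subgroups $K_1,\dots,K_r$ of $F_A$, one can compute constraints for the equation $x=y$, over a larger alphabet, such that the following hold for every $\h$:
\begin{enumerate}
\item there is a solution modulo $\h$ if and only if $\psi(w)\in\psi(K_1\cdots K_r)$ for every homomorphism $\psi$ from $F_A$ to a group in $\h$;
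\item if there is a solution modulo $\h$ in $\kappa$-words, then the image of $w$ in $F_A\var_\h$ belongs to that of $K_1\cdots K_r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $Y_1=w^{-1}K_1$, $Y_i=K_i$ for $i>1$, and $Y=Y_1\cdots Y_r$. Each $Y_i$ is the set of labels of the walks from one given vertex to another in a finite connected $A$-labeled graph, where an edge traversed backwards contributes the inverse of its label. Let $B=A\uplus\{\bar a:a\in A\}$. For each edge labeled $a$, add an opposite edge labeled $\bar a$. In the enlarged graph, and between the same two vertices, let $Y_i'\subseteq F_B$ be the set of labels of walks and $L_i\subseteq B^*$ the set of labels of directed paths. Put $Y'=Y_1'\cdots Y_r'$ and $L=L_1\cdots L_r$.

Let $\rho:F_B\to F_A$ be the retraction with $\rho(\bar a)=a^{-1}$. Then $Y\subseteq Y'$, $\rho(Y')=Y$ and $L\subseteq Y'$. Moreover, $L$ and $Y'$ have the same image in every finite group. Indeed, in a group of exponent $N$, the backward traversal of an edge $\epsilon$ may be replaced by the directed path $\bar\epsilon(\epsilon\bar\epsilon)^{N-1}$, where $\bar\epsilon$ is the opposite edge.

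Fix $a\in A$ and take $L_x=aL$ and $L_y=\{a\}$. By compactness, there is a solution modulo $\h$ if and only if $1$ belongs to the image of $L$, equivalently of $Y'$, under every homomorphism from $F_B$ to a group in $\h$. Since $Y\subseteq Y'$ and $\rho(Y')=Y$, this is the condition in $(a)$.

For $(b)$, let $u\in\overline{aL}$ be a $\kappa$-word equal to $a$ modulo $\h$. Its value in $F_B$ lies in the closure of $aY'$. Each $Y_i'$ is a coset of a finitely generated subgroup, so $aY'$ is a translate of a subgroup product, and it is closed by \cite{RZ}. Thus some $y'\in Y'$ is trivial in $F_B\var_\h$. Then $\rho(y')\in Y$ is trivial in $F_A\var_\h$.
\end{proof}

\begin{cor}\label{separable}
If $\h$ is $\kappa$-reducible for $x=y$, then every $F_A\var_\h$ is product separable.
\end{cor}
\begin{proof}
Lift a subgroup product and an element of its closure to $F_A$. The condition in Lemma~\ref{translate}$(a)$ holds, so $(b)$ applies.
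\end{proof}

\subsection{Groups that are not product separable}

The first example goes back to Lennox and Wilson \cite{LW}.

\begin{lemma}\label{heis}
The group $\UT(\Z)$ is not product separable.
\end{lemma}
\begin{proof}
Let $a,b$ be the standard generators and $c=[a,b]$. The central elements of $a^2\langle a^5\rangle\langle b\rangle\langle a\rangle\langle b\rangle$ are the elements $a^nb^ma^{-n}b^{-m}=c^{nm}$ with $n\equiv2\pmod5$. The element $c$ is not among them. But in each finite quotient it has the same image as one of them, since $n$ may be chosen coprime to the order of the quotient.
\end{proof}

For the second example we simulate a counter machine in a module, in the manner of Kharlampovich \cite{Kha}. The use of recursive inseparability to control finite quotients follows Slobodskoi \cite{Slo}. A related encoding, for rational subsets of metabelian groups, appears in \cite{LS}.

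Consider a deterministic two-counter machine with state set $I$, initial state $q_0$ and halting states $q_+,q_-$. Each nonhalting state $q$ has one instruction, of one of the following kinds, where $i\in\{1,2\}$:
\begin{itemize}
\item an \emph{increment}: add one to counter $i$ and go to $q'$;
\item a \emph{test}: if counter $i$ is positive, subtract one from it and go to $q'$; otherwise go to $q''$.
\end{itemize}
Let $N_+$ and $N_-$ be the sets of $n$ for which the machine, started in $q_0$ with counters $(2^n,0)$, halts in $q_+$ and $q_-$, respectively. By Minsky's theorem \cite{Min}, the machine may be chosen so that no recursive set contains $N_+$ and is disjoint from $N_-$. We add a third counter, which increases by one at every step. A \emph{configuration} is then a tuple $\gamma=(q,n_1,n_2,n_3)$ with $q\in I$ and nonnegative integers $n_j$.

Fix a prime $p$. Let $T$ be the free abelian group on $t_1,t_2,t_3$, and put $R=\Fp[T]$ and $X_j=t_j-1$. Let $U$ be the free $R$-module with basis $(\varepsilon_q)_{q\in I}$. The group
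\[
Q_p=U\rtimes T
\]
is finitely generated and belongs to $\ApA$. We encode configurations by
\[
\mu(q,n_1,n_2,n_3)=X_1^{n_1}X_2^{n_2}X_3^{n_3}\varepsilon_q,
\]
and put $u_n=\mu(q_0,2^n,0,0)$. Let $U_0$ be the $R$-submodule generated by $\varepsilon_{q_+}$, the elements $\varepsilon_q-X_iX_3\varepsilon_{q'}$ for the increments, and the elements $X_i\varepsilon_q-X_3\varepsilon_{q'}$ for the tests. For $i=1,2$, let $T_i=\langle t_j:j\ne i\rangle$, and let $U_i$ be the $\Fp[T_i]$-submodule generated by the elements $\varepsilon_q-X_3\varepsilon_{q''}$ for the tests of counter $i$. We consider the following product of three finitely generated subgroups of $Q_p$:
\[
P=(U_1T_1)(U_0T)(U_2T_2).
\]

\begin{prop}\label{machine}
If $n\in N_+$, then $u_n\in P$. If $n\in N_-$, then $Q_p$ has a finite quotient, which is a $p$-group, where the image of $u_n$ lies outside that of $P$. The set $P$ is not closed.
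\end{prop}
\begin{proof}
The middle factor absorbs $T_1$ and $T_2$, so $P=U_1(U_0T)U_2$. Therefore $P\cap U=U_0+U_1+U_2$.

Multiply the generators of $U_0$ by all monomials in $X_1,X_2,X_3$, and those of $U_i$, for $i=1,2$, by all monomials not involving $X_i$. The resulting elements are exactly
\begin{equation}\label{steps}
\mu(\gamma)-\mu(\gamma')\ \text{ for the steps }\gamma\to\gamma',
\qquad\text{and}\qquad
\mu(\gamma)\ \text{ for }\gamma\text{ in state }q_+.
\end{equation}
If $n\in N_+$, then summing along the computation shows that $u_n\in P$.

Let $n\in N_-$, and let $\gamma_-$ be the last configuration of the computation from $(q_0,2^n,0,0)$. Let $D$ be the set of configurations that lead to $\gamma_-$ in zero or more steps. It is finite, since the third counter bounds the number of steps and each step changes the counters by at most one. Choose a power $m$ of $p$ larger than all counter values occurring in $D$, and put
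\[
\bar T=T/T^m,\qquad \bar R=\Fp[\bar T]=\Fp[X_1,X_2,X_3]/(X_1^m,X_2^m,X_3^m),\qquad \bar U=\bar R^I.
\]
The elements $\mu(\gamma)$ with all counters less than $m$ give a basis of $\bar U$ over $\Fp$, and the other $\mu(\gamma)$ vanish in $\bar U$. So there is a linear form $\lambda$ on $\bar U$ whose value at $\mu(\gamma)$ is $1$ for $\gamma\in D$ and $0$ for $\gamma\notin D$.

By determinism, if $\gamma\to\gamma'$ is a step, then $\gamma\in D$ if and only if $\gamma'\in D$. Also, no configuration in $D$ is in state $q_+$. Hence $\lambda$ vanishes on the elements \eqref{steps}, which span the image of $U_0+U_1+U_2$ in $\bar U$. In the finite $p$-group $\bar U\rtimes\bar T$, that image is the intersection of $\bar U$ with the image of $P$, by the same computation as in $Q_p$. Since $\lambda(u_n)=1$, the second assertion follows.

Finally, the set $\{n:u_n\in P\}$ is recursively enumerable. Every finite quotient of $Q_p$ factors through one of the groups $\Fp[T/T^k]^I\rtimes T/T^k$ with $k\ge1$. So, if $P$ were closed, the complement of that set would be recursively enumerable too. We would then have a recursive set containing $N_+$ and disjoint from $N_-$.
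\end{proof}

\begin{lemma}\label{pullback}
Let $G$ be a finitely generated group with an abelian normal subgroup $M$ such that $G/M$ is virtually nilpotent. If $\pi:G\to Q_p$ is an onto homomorphism, then $\pi^{-1}(P)$ is a subgroup product. In particular, $G$ is not product separable.
\end{lemma}
\begin{proof}
Let $K=\pi^{-1}(U_0T)$ and, for $i=1,2$, choose a finitely generated subgroup $K_i$ with $\pi(K_i)=U_iT_i$. As $K$ contains the kernel of $\pi$, we have $\pi^{-1}(P)=K_1KK_2$. It remains to show that $K$ is finitely generated.

The group $Q_p/\pi(M)$ is finitely generated and virtually nilpotent. The image of $U$ in it is thus a finitely generated elementary abelian $p$-group, hence finite. So $T\pi(M)$ has finite index in $Q_p$, and $KM$ has finite index in $G$.

Since $G/M$ is finitely presented, $M$ is finitely generated as a module over $\Z[G/M]$, and therefore also over $\Z[KM/M]$. The latter ring is Noetherian, by P.~Hall's theorem on group rings of virtually polycyclic groups \cite{Hal}. Hence the submodule $K\cap M$ is finitely generated. As $K/(K\cap M)\cong KM/M$ is a finitely generated group, so is $K$.

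The last assertion follows from Proposition~\ref{machine}.
\end{proof}

\subsection{Factoring out a centralizer}

Product separability need not pass to quotients. For relatively free groups, however, it does pass to the following ones. Let $\var$ be a variety and $v$ a group word in a finite set $C$ of variables. Consider the words $u$, in variables outside $C$, such that $[u,v]$ is a law of $\var$. They form a fully invariant subgroup of the free group, so they are the laws of a subvariety, which we denote $(\var:v)$.

\begin{lemma}\label{central}
If all finitely generated free groups of $\var$ are product separable, then so are those of $(\var:v)$.
\end{lemma}
\begin{proof}
Let $A$ be disjoint from $C$, and view $G=F_A\var$ as a subgroup of $G^*=F_{A\uplus C}\var$. By definition, $F_A(\var:v)=G/Z$, where $Z$ consists of the elements of $G$ that commute with $v\in G^*$.

We claim that $Z=G\cap v^{-1}Gv$. The inclusion from left to right is clear. Conversely, suppose that $g=v^{-1}hv$ with $g,h\in G$. The retraction $G^*\to G$ that sends $C$ to $1$ gives $g=h$, so $g\in Z$.

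A subgroup product in $G/Z$ is the image of a subgroup product $Y$ in $G$. By the claim, its preimage is
\[
YZ=G\cap Y\cdot(v^{-1}Gv).
\]
The set $Y\cdot(v^{-1}Gv)$ is a subgroup product in $G^*$, and thus closed. Hence $YZ$ is closed in $G$.
\end{proof}

Fix $k\ge1$. Let $\theta_0=x^k$, and let $\theta_{d+1}$ be the commutator of two copies of $\theta_d$ in disjoint sets of variables. The law $\theta_d=1$ holds in every extension of a group of derived length at most $d$ by a group of exponent dividing $k$.

\begin{prop}\label{descent}
Let $\var$ be a variety satisfying $\theta_d=1$ whose finitely generated free groups are all product separable. Then $\var$ contains none of the varieties $\ApA$.
\end{prop}
\begin{proof}
We use induction on $d$. If $d=0$, then $\var$ has finite exponent and the conclusion is clear. Let $d\ge1$ and $v=\theta_{d-1}$.

The variety $(\var:v)$ satisfies $\theta_{d-1}=1$. By Lemma~\ref{central} and the induction hypothesis, it contains no $\ApA$. By Corollary~\ref{restrictive}, it has a restrictive law $u$. Now $[u,v]$ is a law of $\var$, which means that $(\var:u)$ also satisfies $\theta_{d-1}=1$. The same argument gives a restrictive law $u'$ of $(\var:u)$. Thus $[u',u]$, with $u'$ and $u$ in disjoint variables, is a law of $\var$.

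Let $G=F_A\var$, and let $N$ and $N'$ be the closures of the verbal subgroups of $G$ defined by $u$ and $u'$. Since $G$ is residually finite, $N$ and $N'$ commute elementwise, and so $M=N\cap N'$ is abelian. The groups $G/N$ and $G/N'$ are residually finite and satisfy restrictive laws, so they are virtually nilpotent. Therefore $G/M$ is virtually nilpotent. By Lemma~\ref{pullback}, $G$ does not map onto any $Q_p$. As $A$ is arbitrary, no $Q_p$ belongs to $\var$.
\end{proof}

\section{Complete $\kappa$-reducibility of the pseudovarieties $\h$ and $\DRH$}\label{s:main}

We begin with the necessary condition, which holds for arbitrary pseudovarieties of semigroups.

\begin{prop}\label{necessary}
If $\V$ is completely $\kappa$-reducible, then $\V\cap\G$ is equational and satisfies $[x^n,y^n]=1$ for some $n\ge1$.
\end{prop}
\begin{proof}
The pseudovariety $\h=\V\cap\G$ is equational by Lemma~\ref{equational}. Let $A=\{a,b\}$. In \eqref{system}, write inverses as $(\omega-1)$-powers, and replace $a$ and $b$ by $eae$ and $ebe$, where $e$ is a new variable. Add the equation $e^2=e$. Regard $a,b$ as parameters evaluated to themselves, and give every variable the constraint $A^+$. Call the resulting system $\mathcal S$.

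Assign to $e$ an idempotent of the minimal ideal of $\pseudo AS$. Then $e(\pseudo AS)e$ is a profinite group containing $eae$ and $ebe$, in which the $(\omega-1)$-power is inversion. By Lemma~\ref{local}, $\mathcal S$ has a solution modulo $\s$, and hence modulo $\V$.

Therefore $\mathcal S$ has a solution modulo $\V$ in $\kappa$-words. Project it to $F_A\var_\h$. The value of $e$ becomes $1$, and we are left with a solution of \eqref{system}. Proposition~\ref{obstruction} gives the law.
\end{proof}

\begin{theorem}\label{main}
The following conditions are equivalent for a pseudovariety of groups $\h$:
\begin{enumerate}
\item $\h$ is completely $\kappa$-reducible;
\item $\DRH$ is completely $\kappa$-reducible;
\item $\h$ is equational and satisfies $[x^n,y^n]=1$ for some $n\ge1$;
\item $\h$ is equational, it omits some group $\UT(\Z/m\Z)$, and for each prime $p$ it omits some wreath product $(\Z/p\Z)\wr(\Z/m\Z)$.
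\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of $(a)$ and $(b)$ is the main theorem of \cite{AB}. That of $(a)$ and $(c)$ follows from Propositions~\ref{positive} and~\ref{necessary}. For given $n$ and $p$, the groups in $(d)$ violate $[x^n,y^n]=1$ when $m$ is large, so $(c)$ implies $(d)$. Finally, since an equational $\h$ contains every finite member of $\var_\h$, condition $(d)$ says that $\var_\h$ contains neither $\UT(\Z)$ nor any $\ApA$. Proposition~\ref{three} then yields $(c)$.
\end{proof}

For a locally finite pseudovariety of groups ${\sf K}$, the pseudovariety $\Ab*{\sf K}$ consists of the finite members of the variety of extensions of abelian groups by groups in $\var_{\sf K}$. It thus satisfies condition $(c)$. Conversely, a group satisfying $[x^n,y^n]=1$ is an extension of an abelian group by a group of exponent dividing $n$, and the finite groups of exponent dividing $n$ form a locally finite pseudovariety \cite{Zel}. This gives a constructive form of the classification.

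\begin{cor}
The completely $\kappa$-reducible pseudovarieties of groups are the equational subpseudovarieties of the pseudovarieties $\Ab*{\sf K}$, with ${\sf K}$ a locally finite pseudovariety of groups.\qed
\end{cor}

In the other direction, Proposition~\ref{necessary} rules out most of the familiar pseudovarieties with large subgroups.

\begin{cor}
If $\V$ is completely $\kappa$-reducible, then so is $\V\cap\G$. No pseudovariety of semigroups containing all groups $\UT(\Z/p^j\Z)$, for some fixed prime $p$, is completely $\kappa$-reducible.\qed
\end{cor}

Since \eqref{system} has no constraints, we also obtain a statement about ordinary equations in groups.

\begin{cor}
Let $\var$ be a variety generated by finite groups. The following are equivalent:
\begin{enumerate}
\item for every $A$, each finite system of equations with constants in $F_A\var$ that is solvable in all finite quotients of this group is solvable in $F_A\var$;
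\item $\var$ satisfies $[x^n,y^n]=1$ for some $n\ge1$.
\end{enumerate}
\end{cor}
\begin{proof}
Lemma~\ref{local} and Proposition~\ref{obstruction} show that $(a)$ implies $(b)$. For the converse, such a system is solvable in the profinite completion, by compactness. Apply Proposition~\ref{positive} to the pseudovariety of finite members of $\var$.
\end{proof}

We turn to the weaker forms of reducibility.

\begin{theorem}\label{solvable}
Let $\h$ be a pseudovariety of groups. Suppose that there are $d,k\ge1$ such that each member of $\h$ has a normal subgroup of derived length at most $d$ with quotient of exponent dividing $k$. Then the following are equivalent:
\begin{enumerate}
\item $\h$ is completely $\kappa$-reducible;
\item $\h$ is $\kappa$-reducible;
\item $\h$ is $\kappa$-reducible for the equation $x=y$;
\item $\h$ is equational and satisfies $[x^n,y^n]=1$ for some $n\ge1$.
\end{enumerate}
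\end{theorem}
\begin{proof}
We know that $(d)\Rightarrow(a)\Rightarrow(b)\Rightarrow(c)$. Assume $(c)$. Then $\h$ is equational by Lemma~\ref{equational}, and the finitely generated free groups of $\var_\h$ are product separable by Corollary~\ref{separable}. They have no subgroup isomorphic to $\UT(\Z)$, by Lemma~\ref{heis}. Since $\var_\h$ satisfies $\theta_d=1$, Proposition~\ref{descent} shows that it contains no $\ApA$. The law follows from Proposition~\ref{three}.
\end{proof}

Recall that deciding whether $x=y$ has a solution modulo $\h$, for given constraints, amounts to computing $\h$-pointlike pairs. It is also equivalent to deciding whether two rational languages can be separated by a language recognized in $\h$ \cite{algo}. Membership in the pro-metabelian closure of a single finitely generated subgroup of a free group is decidable \cite{MST}. In contrast, our construction gives the following.

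\begin{cor}
Let $\h$ be a pseudovariety of metabelian groups that contains, for some prime $p$, all finite $p$-groups in $\ApA$. Then $\h$-pointlike pairs are undecidable. In particular, the pseudovariety of all finite metabelian groups is not tame for any signature.
\end{cor}
\begin{proof}
Choose an onto homomorphism $F_A\to Q_p$. By Lemma~\ref{pullback}, applied to $F_A/F_A''$, the preimage of $P$ in $F_A$ has the form $K_1K_2K_3F_A''$ with each $K_i$ finitely generated. Fix generators of these subgroups. Given $n$, compute a preimage $w_n\in F_A$ of $u_n$, and apply Lemma~\ref{translate} to $w_n$ and $K_1,K_2,K_3$. By Proposition~\ref{machine}, the resulting instance of $x=y$ has a solution modulo $\h$ if $n\in N_+$, and has none if $n\in N_-$. An algorithm for pointlike pairs would thus give a recursive set separating $N_+$ from $N_-$. The last assertion follows because tameness implies that pointlike sets are computable \cite{AS}.
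\end{proof}

By Lemma~\ref{equational} and Ash's theorem, $\G$ is the only $\kappa$-reducible pseudovariety of groups that satisfies no nontrivial law. We leave open whether there is a $\kappa$-reducible pseudovariety of groups other than $\G$ and those of Theorem~\ref{main}. Any such pseudovariety would satisfy a nontrivial law without meeting the hypothesis of Theorem~\ref{solvable}.

\end{document}
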